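\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\Diag}{\mathit{Diag}}
\newcommand{\body}{\mathit{body}}
\newcommand{\flag}{\mathit{flag}}
\newcommand{\Ainit}{A_{\mathit{init}}}
\newcommand{\once}{\mathsf{once}}
\newcommand{\never}{\mathsf{never}}
\newcommand{\rl}[1]{\textup{(\textsc{#1})}}

\title{A Short Proof that the Diagonal Problem\\
for Higher-Order Recursion Schemes is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

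\begin{document}
\maketitle

\begin{abstract}
Clemente, Parys, Salvati, and Walukiewicz proved that one can decide whether
the finite trees generated by a non-deterministic recursion scheme contain
simultaneously unbounded numbers of given letters. We give a simpler proof,
valid for all schemes, safe or not. A single transformation turns the scheme
into a context-free grammar with the same letter counts up to a tower of
exponentials. The only results we use without proof are normalization and
confluence of the simply typed lambda-calculus, and Parikh's theorem.
\end{abstract}

\section{Introduction}

In the \emph{diagonal problem}, also called the simultaneous unboundedness
problem, we are given a language and a finite set of letters $\Sigma$. We
have to decide whether the language has members in which all letters of
$\Sigma$ are arbitrarily frequent at the same time. For classes of word
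languages effectively closed under rational transductions, solving it is
enough to compute downward closures~\cite{Zetzsche} and to decide
separability by piecewise testable languages~\cite{CMRZ}.

\emph{Higher-order recursion schemes} (HORSes) are grammars whose
nonterminals take trees, functions on trees, and functions of higher order as
arguments. Clemente, Parys, Salvati, and Walukiewicz~\cite{CPSW} showed that
the diagonal problem is decidable for the tree languages of HORSes. Our
contribution is a new proof of their theorem.

Decidability was first obtained for indexed grammars by
Zetzsche~\cite{Zetzsche}, and for higher-order pushdown automata, which
correspond to safe schemes, by Hague, Kochems, and Ong~\cite{HKO}. The proof
in~\cite{CPSW} alternates two transformations of schemes. One bounds the
number of branches of the generated trees and depends on logical reflection;
the other lowers the order and is directed by types.
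Parys~\cite{ParysCounting,ParysComplexity,ParysJournal} found a second proof,
which also gives the exact complexity. It uses intersection types carrying
flags and markers of every order. Barozzini, Parys, and
Wr\'oblewski~\cite{BPW} studied a much simpler type system, but proved it
complete only for safe schemes. For indexed grammars, a translation to
context-free grammars that preserves even the downward closure was recently
given by Mandel, Mascle, and Zetzsche~\cite{MMZ}.

Our approach starts from two ways of counting the letters that an argument
contributes to a tree. We may count them in full at the place where the
argument is \emph{passed}, provided that we make sure it is then used exactly
once. Or we may count them at each place where the argument is \emph{used},
but then finite information lets us remember only which letters it contains.
Our type system allows both, in any combination, and it clearly never counts
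too much. The point is that a bounded number of uses of the first kind per
argument suffices to detect unboundedness. With this bound there are finitely
many judgments, and the derivations form a context-free grammar.

The closest work is that of Parys~\cite{ParysCounting,ParysJournal}, surveyed
in~\cite{ParysSurvey}, and the plan of our completeness proof is his: remove
redexes order by order, carry a derivation backwards along the reduction, and
for each order mark some leaves at the price of a logarithm. The difference
is that our types and rules mention neither orders nor markers. Marks appear
only inside the completeness proof, for one order at a time, and are then
erased. Consequently soundness is plain subject reduction, and completeness
rests on one expansion lemma that preserves a weight exactly. We need no
homogeneity assumption and no special strategy among redexes of equal order,
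and several letters are no harder than one.

The other ingredients also have known sources. The logarithmic estimate along
a heaviest path is used in~\cite{HKO,CPSW}. Our flags are a variant of the
productivity flags of~\cite{ParysSurvey,BPW}, where soundness is likewise
proved by reducing finite terms. Multisets of types come from non-idempotent
intersection types~\cite{Carvalho}, and judgments with two environments from
linear logic~\cite{Barber}. Linear and non-linear arguments of schemes were
combined, for model checking, in~\cite{CGM}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} derives
the theorem from two properties of the grammar. Section~\ref{sec:unfold}
recalls how a scheme is approximated by finite lambda-terms. The grammar is
constructed and proved correct in Section~\ref{sec:count}, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

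\paragraph{Terms.}
\emph{Sorts} are the simple types over one base sort $o$. Their \emph{order}
is given by $\ord(o)=0$ and
$\ord(\alpha\to\beta)=\max(\ord(\alpha)+1,\ord(\beta))$. For each $r\geq0$ we
have two kinds of \emph{constants} of sort $o\to\dots\to o\to o$ with $r$
arguments: a \emph{symbol} $a^r$ for every letter $a$, and the \emph{choice}
$\oplus^r$. \emph{Terms} are the finite simply typed lambda-terms over
constants, sorted variables, and sorted \emph{nonterminals}. Bound variables
are renamed as needed. The order of a term is the order of its sort. A term
is \emph{applicative} if it has no abstraction and no choice, and
\emph{pure} if it has no nonterminal. A \emph{tree} is a term of sort $o$
made of symbols only.

On terms, $\beta$-reduction is confluent and has no infinite
sequences~\cite{GLT}. The \emph{order of a redex} $(\lambda x.P)\,Q$ is the
order of $\lambda x.P$. It is greater than the order of $Q$, and at least the
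order of $P$. The normal form of a closed pure term $M$ of sort $o$ is made
of constants only. We can therefore define a set of trees $\Ll(M)$ by
requiring that it be invariant under $\beta$-reduction and that
\[
\Ll(a^r M_1\dots M_r)=\{a^r\,t_1\dots t_r\mid t_i\in\Ll(M_i)\},\qquad
\Ll(\oplus^r M_1\dots M_r)=\Ll(M_1)\cup\dots\cup\Ll(M_r).
\]

\paragraph{Higher-order recursion schemes.}
A \emph{HORS} $\Ss$ consists of an initial nonterminal $\Ainit$ of sort $o$
and finitely many rules $A\,x_1\dots x_p\to K$. Both sides of a rule are
applicative terms of sort $o$, the variables $x_i$ are distinct, and $K$ has
no other variables. A nonterminal may have any number of rules. The rule
above rewrites a closed term $A\,K_1\dots K_p$ to
$K[K_1/x_1,\dots,K_p/x_p]$, and a term $a^rK_1\dots K_r$ is rewritten by
rewriting one of the $K_i$. We write $\Ll_\Ss(K)$ for the set of trees
reachable from $K$, and $\Ll(\Ss)$ for $\Ll_\Ss(\Ainit)$.

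\paragraph{Vectors.}
Fix a finite set of letters $\Sigma$. For a tree, word, or constant $t$, the
vector $\#t\in\Nat^\Sigma$ gives the number of occurrences in $t$ of each
letter of $\Sigma$. All operations and comparisons on vectors are
coordinatewise. A \emph{flag} is a vector in $\{0,1\}^\Sigma$, and
$\flag(v)=\min(v,1)$. We let $\exp_0(v)=v$ and $\exp_{j+1}(v)=\exp_j(2^v)$.

Parikh's theorem~\cite{Parikh} says that, given a context-free grammar $\Gg$
over $\Sigma$, one can compute a presentation of $\{\#u\mid u\in\Ll(\Gg)\}$
as a finite union of \emph{linear sets} $v_0+\Nat v_1+\dots+\Nat v_q$, where
$v_0,\dots,v_q\in\Nat^\Sigma$.

\section{The Main Result}\label{sec:main}

\begin{definition}[Diagonal problem]
A set $V\subseteq\Nat^\Sigma$ is \emph{diagonal} if for each $m\in\Nat$ it
contains a vector all of whose coordinates are at least $m$. We write
$\Diag_\Sigma(\Ss)$ if $\{\#t\mid t\in\Ll(\Ss)\}$ is diagonal. The
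\emph{diagonal problem} takes $\Ss$ and $\Sigma$ as input and asks whether
$\Diag_\Sigma(\Ss)$.
\end{definition}

\begin{theorem}[\cite{CPSW}]\label{thm:main}
There is an algorithm that solves the diagonal problem for all HORSes.
\end{theorem}

\begin{proof}
Let $n$ be the largest order of a nonterminal occurring in $\Ss$. In
Section~\ref{sec:count} we construct a context-free grammar $\Gg$ over
$\Sigma$ with the following properties (Lemmata~\ref{lem:sound}
and~\ref{lem:compl}):
\begin{itemize}
\item for each $u\in\Ll(\Gg)$ there is $t\in\Ll(\Ss)$ with $\#u\leq\#t$;
\item for each $t\in\Ll(\Ss)$ there is $u\in\Ll(\Gg)$ with
      $\#t\leq\exp_n(\#u)$.
\end{itemize}
Since $\exp_n$ is strictly increasing in each coordinate,
$\Diag_\Sigma(\Ss)$ holds iff $\{\#u\mid u\in\Ll(\Gg)\}$ is diagonal. We
compute this set as a finite union of linear sets. The union is diagonal iff
one of these sets is, and $v_0+\Nat v_1+\dots+\Nat v_q$ is diagonal iff all
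coordinates of $v_1+\dots+v_q$ are positive.
\end{proof}

For the rest of the paper we fix $\Ss$, $\Sigma$, and $n$ as in this proof.

\section{Unfolding the HORS}\label{sec:unfold}

We want to contract redexes of high order before those of low order. For this
we use the standard approximation of a scheme by pure terms. If the rules of
a nonterminal $A$ are $A\,x_1\dots x_p\to K_i$ for $i=1,\dots,r$, possibly
with $r=0$, let
\[
\body(A)=\lambda x_1\dots\lambda x_p.\,\oplus^r K_1\dots K_r .
\]
The \emph{unfolding} $M^{[m]}$ of a term $M$ is obtained by replacing every
nonterminal $A$ by the closed pure term $A^{[m]}$, where
\[
A^{[0]}=\lambda x_1\dots\lambda x_p.\,{\oplus^0},\qquad
A^{[m+1]}=\body(A)^{[m]}.
\]
All abstractions in $\Ainit^{[m]}$, and hence all its redexes, have order at
most $n$.

\begin{lemma}\label{lem:unfold}
$\Ll(\Ss)=\bigcup_{m\in\Nat}\Ll(\Ainit^{[m]})$.
\end{lemma}

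\begin{proof}
Let $K$ be a closed applicative term of sort $o$. An \emph{$m$-approximant}
of $K$ is a term $N$ obtained by replacing each occurrence of a nonterminal
$A$ by some $A^{[m']}$ with $m'\geq m$, where $m'$ may depend on the
occurrence. There are two cases.
\begin{itemize}
\item If $K=a^rK_1\dots K_r$, then $N=a^rN_1\dots N_r$, where $N_i$ is an
$m$-approximant of $K_i$. Both $\Ll_\Ss(K)$ and $\Ll(N)$ are obtained by
putting $a^r$ on top of trees from the languages of the arguments.
\item If $K$ starts with a nonterminal $A$, then
$\Ll_\Ss(K)=\bigcup_i\Ll_\Ss(K_i)$, where $K_1,\dots,K_r$ result from
applying the $r$ rules of $A$ to $K$. If this $A$ was replaced by $A^{[0]}$,
then $\Ll(N)=\emptyset$. Otherwise $N\to_\beta^*\oplus^rN_1\dots N_r$, where
$N_i$ is a $\max(m-1,0)$-approximant of $K_i$, and so
$\Ll(N)=\bigcup_i\Ll(N_i)$.
\end{itemize}
By induction on $m$ and then on the size of $K$, every tree reachable from
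$K$ in at most $m$ steps belongs to $\Ll(N)$. Conversely,
$\Ll(N)\subseteq\Ll_\Ss(K)$ by induction on the length of the longest
$\beta$-reduction from $N$ and then on the size of $N$. The induction
hypothesis applies because each $N_i$ is a proper subterm of $N$ or of a
reduct of $N$. It remains to take $K=\Ainit$.
\end{proof}

\section{Counting the Letters}\label{sec:count}

We now construct the grammar $\Gg$. A small example shows why both ways of
counting are needed.

\begin{example}\label{ex:one}
Let $\Sigma=\{a\}$. The scheme
\[
\Ainit\to F\,a^0,\qquad F\,x\to x,\qquad F\,x\to F\,(b^2\,x\,x)
\]
generates, for each $i$, the complete binary tree with $2^i$ leaves labeled
$a$. To count all letters where arguments are passed, we would have to know
that the first argument is used $2^i$ times, which is not finite information.
If instead we only remember that the argument contains $a$, and count one
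letter when the rule $F\,x\to x$ uses it, we always get $1$.

So we treat the two occurrences of $x$ in $b^2\,x\,x$ differently. The first
is \emph{linear}: its letters were counted in full when it was passed, and it
adds nothing now. The second is \emph{reusable}: we only know that it
contains $a$, and it adds $1$. This leads to the grammar
\[
\Ainit'\to F'a,\qquad F'\to\varepsilon,\qquad F'\to F'a,
\]
which produces $i+1$ letters instead of $2^i$.
\end{example}

\subsection{Type System}

The only \emph{type} of sort $o$ is $\ast$. A type of sort $\alpha\to\beta$
has the form $(U,R)\to\tau$, where
\begin{itemize}
\item $U$ is a finite multiset of types of sort $\alpha$, each to be used
exactly once;
\item $R$ is a finite set of pairs $(\sigma,f)$ of a type of sort $\alpha$
and a flag, each to be used any number of times, possibly zero;
\item $\tau$ is a type of sort $\beta$.
\end{itemize}
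We write multisets in square brackets and their sum as $+$. Let
$\once=([\ast],\emptyset)$ and $\never=(\emptyset,\emptyset)$. A symbol $a^r$
has the single type $\once\to\dots\to\once\to\ast$. The choice $\oplus^r$ has
the $r$ types with $\once$ at one argument and $\never$ at all others. In
particular $\oplus^0$ has no type.

A \emph{judgment} has the form $\Gamma;\Delta\vdash M:\tau$. Here $\Gamma$ is
a finite set of \emph{reusable bindings} $x:(\sigma,f)$, and $\Delta$ is a
finite multiset of \emph{linear bindings} $x:\sigma$. Every type has the sort
of the term it is assigned to, and a variable may have several bindings of
either kind. By $x:R$ and $x:U$ we mean the bindings of $x$ to all elements
of $R$ and of $U$. We abbreviate $\emptyset;\emptyset\vdash M:\tau$ to
$\vdash M:\tau$.

\begin{figure}[t]
\begin{gather*}
\frac{\tau\text{ is a type of the constant }c}
     {\Gamma;\emptyset\vdash c:\tau}\ \rl{Con}
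\qquad
\frac{}{\Gamma;[x:\tau]\vdash x:\tau}\ \rl{Lin}
\qquad
\frac{x:(\tau,f)\in\Gamma}{\Gamma;\emptyset\vdash x:\tau}\ \rl{Reu}
\\[2ex]
\frac{\Gamma\cup(x:R);\ \Delta+(x:U)\vdash M:\tau
      \qquad x\text{ not in }\Gamma,\Delta}
     {\Gamma;\Delta\vdash\lambda x.M:(U,R)\to\tau}\ \rl{Abs}
\qquad
\frac{\vdash\body(A):\tau}{\Gamma;\emptyset\vdash A:\tau}\ \rl{Unf}
\\[2ex]
\frac{\begin{array}{c}
  \Gamma;\Delta_0\vdash M:([\sigma_1,\dots,\sigma_l],R)\to\tau
  \qquad
  \Gamma;\Delta_i\vdash N:\sigma_i\ \text{ for }i=1,\dots,l\\
  \Gamma;\emptyset\vdash N:\sigma\ \text{ with weight at least $f$,
  for each }(\sigma,f)\in R
  \end{array}}
  {\Gamma;\Delta_0+\Delta_1+\dots+\Delta_l\vdash M\,N:\tau}\ \rl{App}
\end{gather*}
\caption{The type system. The second line of \rl{App} lists the side
premises.}
\label{fig:types}
\end{figure}

A \emph{derivation} is a finite tree of instances of the rules in
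Figure~\ref{fig:types}; an instance of \rl{Reu} records which binding it
uses. The premises of \rl{App} that correspond to elements of $R$ are
\emph{side premises}. All other children of a node are its \emph{main
premises}. Each node has a \emph{weight} in $\Nat^\Sigma$:
\begin{itemize}
\item a leaf \rl{Con}, \rl{Lin}, or \rl{Reu} has weight $\#c$, $0$, or $f$,
respectively;
\item the weight of any other node is the sum of the weights of its main
premises.
\end{itemize}
The lower bounds on weights in \rl{App} are called \emph{side conditions}. We
identify a node with the subderivation rooted in it, and write $w(D)$ for the
weight of $D$. The \emph{trunk} of $D$ consists of the nodes reachable from
the root through main premises only. Thus $w(D)$ is the total weight of the
leaves in the trunk.

Three facts about a derivation of $\Gamma;\Delta\vdash M:\tau$ follow
directly from the rules.
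\begin{itemize}
\item[(F1)] Only free variables of $M$ occur in $\Delta$.
\item[(F2)] Bindings of variables that are not free in $M$ can be added to
$\Gamma$ or removed from it. Only the reusable environments in the derivation
change.
\item[(F3)] Suppose that a node has a linear binding of a variable that is
not abstracted between this node and the root. Then the binding is passed to
every node on the way to the root. The node lies in the trunk, since side
premises have no linear bindings.
\end{itemize}

The \emph{width} of a type is the largest size of a multiset $U$ occurring in
it, at any depth; $\ast$ has width $0$. The width of a judgment
$\Gamma;\Delta\vdash M:\tau$ is the maximum of $|\Delta|$ and the widths of
all types in the judgment. The width of a derivation is the largest width of
its judgments.

\begin{example}
In Example~\ref{ex:one}, give $F$ the type $([\ast],\{(\ast,1)\})\to\ast$,
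and let $\Gamma=\{x:(\ast,1)\}$. The rule $F\,x\to x$ yields this type with
weight $0$. We can derive $\Gamma;[x:\ast]\vdash b^2\,x\,x:\ast$ with weight
$1$, and $\Gamma;\emptyset\vdash b^2\,x\,x:\ast$ with weight $2$. These serve
as a main premise and a side premise for $F\,(b^2\,x\,x)$, so each recursive
call adds $1$ to the weight. Hence $\vdash\Ainit:\ast$ has derivations of
width $1$ and of every positive weight.
\end{example}

\subsection{Transformation}

Let $k=1+n|\Sigma|$. Let $\Jj$ be the set of judgments of width at most $k$
whose term is $\Ainit$ or a subterm of a body, and whose environments mention
only variables of the bodies. Each sort has finitely many types of width at
most $k$, so $\Jj$ is finite and computable. The derivations of
$\vdash\Ainit:\ast$ of width at most $k$ are those that stay within $\Jj$.

For each $J\in\Jj$ and each flag $f$, the grammar $\Gg$ has a nonterminal
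$X_{J,f}$, which outputs a weight, and a silent copy $Y_{J,f}$. Each of the
finitely many rule instances within $\Jj$, with conclusion $J$, gives
productions as follows.
\begin{itemize}
\item The weight of a leaf is a flag $f$. We add $Y_{J,f}\to\varepsilon$ and
$X_{J,f}\to u$, for one word $u$ with $\#u=f$.
\item For an instance with premises $J_1,\dots,J_q$, consider all flags
$f_1,\dots,f_q$ that satisfy its side conditions when taken as weights of the
premises. Let $f$ be the flag of the sum of the $f_i$ over the main premises.
We add
\[
Y_{J,f}\to Y_{J_1,f_1}\cdots Y_{J_q,f_q}
\qquad\text{and}\qquad
X_{J,f}\to Z_1\cdots Z_q,
\]
where $Z_i$ is $X_{J_i,f_i}$ for a main premise and $Y_{J_i,f_i}$ for a side
premise.
\end{itemize}
The start symbol of $\Gg$ rewrites to each $X_{J,f}$ in which $J$ is
$\vdash\Ainit:\ast$.

\begin{lemma}\label{lem:grammar}
The vectors $\#u$ for $u\in\Ll(\Gg)$ are exactly the weights of derivations
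of width at most $k$ of the judgments $\vdash\Ainit^{[m]}:\ast$, for
$m\in\Nat$.
\end{lemma}

\begin{proof}
A side condition depends only on the flag of a weight, and the flag of a sum
depends only on the flags of the summands. So the parse trees from $X_{J,f}$,
and likewise those from $Y_{J,f}$, describe precisely the derivations $D$ of
$J$ within $\Jj$ with $\flag(w(D))=f$. The generated word has vector $w(D)$
in the first case and is empty in the second. Thus $\Gg$ gives the weights of
derivations of $\vdash\Ainit:\ast$ of width at most $k$.

Take a derivation for a term $M$ with at most $m$ uses of \rl{Unf} on each
branch. It becomes a derivation for $M^{[m]}$ when we replace nonterminals by
their unfoldings and delete the \rl{Unf} steps, using (F2). Conversely, a
derivation for $M^{[m]}$ has no node for a term $A^{[0]}$, because $\oplus^0$
has no type. A node for $A^{[i+1]}=\body(A)^{[i]}$ has no linear bindings by
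(F1) and needs no reusable ones by (F2), so we can insert \rl{Unf} there.
This gives a derivation for $M$. Neither conversion changes the weight or
increases the width.
\end{proof}

The next two subsections establish the properties used in
Section~\ref{sec:main}.

\begin{lemma}[Soundness]\label{lem:sound}
For each $u\in\Ll(\Gg)$ there is $t\in\Ll(\Ss)$ with $\#u\leq\#t$.
\end{lemma}

\begin{lemma}[Completeness]\label{lem:compl}
For each $t\in\Ll(\Ss)$ there is $u\in\Ll(\Gg)$ with $\#t\leq\exp_n(\#u)$.
\end{lemma}

From now on all terms are pure, so \rl{Unf} is not used. The other rules
follow the syntax, and hence each node of a derivation for $M$ belongs to a
position in $M$. A position may have no node or several nodes, and the
subderivations at one position are disjoint.

\subsection{Soundness}

Weights are exact on normal forms, and reduction does not decrease them.

\begin{lemma}\label{lem:normal}
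Let $M$ be a closed term of sort $o$ in normal form. The derivations of
$\vdash M:\ast$ have width at most $1$, and their weights are exactly the
vectors $\#t$ for $t\in\Ll(M)$.
\end{lemma}

\begin{proof}
We have $M=c\,M_1\dots M_r$ for a constant $c$. A derivation consists of a
leaf for $c$ and $r$ uses of \rl{App} without side premises. These attach one
derivation of $\vdash M_i:\ast$ for every $i$ if $c$ is a symbol, and for a
single, arbitrary $i$ if $c$ is a choice. The claim follows by induction
on~$M$.
\end{proof}

\begin{lemma}\label{lem:reduce}
If $M\to_\beta M'$ and $D$ derives $\Gamma;\Delta\vdash M:\tau$, then some
$D'$ with $w(D')\geq w(D)$ derives $\Gamma;\Delta\vdash M':\tau$.
\end{lemma}

\begin{proof}
It is enough to consider $M=(\lambda x.P)\,Q$ and $M'=P[Q/x]$. In general we
apply this case to every subderivation at the position of the redex; larger
weights cannot violate a side condition or lower the weight of the root.

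So $D$ ends with \rl{App}. Its first premise comes by \rl{Abs} from a
derivation $D_P$ of $\Gamma\cup(x:R);\,\Delta_0+(x:U)\vdash P:\tau$, where
$U=[\sigma_1,\dots,\sigma_l]$. Its other main premises $E_1,\dots,E_l$ derive
$\Gamma;\Delta_i\vdash Q:\sigma_i$. By (F3), $D_P$ has exactly $l$ leaves
\rl{Lin} for $x$, with types $\sigma_1,\dots,\sigma_l$, all in its trunk.

Replace the $i$-th of these leaves by $E_i$, and pass $\Delta_i$ to the root
instead of $x:\sigma_i$. Replace every leaf \rl{Reu} that uses a binding
$x:(\sigma,f)$ by the side premise for $(\sigma,f)$, which has no linear
bindings and has weight at least $f$. Substitute $Q$ for $x$ in all terms and
adjust the reusable environments by (F2). The result derives
$\Gamma;\Delta\vdash P[Q/x]:\tau$ with weight at least
$w(D_P)+\sum_iw(E_i)=w(D)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
By Lemma~\ref{lem:grammar}, some judgment $\vdash\Ainit^{[m]}:\ast$ has a
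derivation of weight $\#u$. By Lemma~\ref{lem:reduce}, the normal form of
$\Ainit^{[m]}$ has a derivation of weight at least $\#u$. By
Lemma~\ref{lem:normal} this weight is $\#t$ for some $t\in\Ll(\Ainit^{[m]})$,
and $t\in\Ll(\Ss)$ by Lemma~\ref{lem:unfold}.
\end{proof}

\subsection{Completeness}

We now go backwards, from $P[Q/x]$ to $(\lambda x.P)\,Q$, and must decide
which copies of $Q$ become linear. Taking all of them would keep the weight
but give no bound on the width. We take only those that have a linear
binding, and those that contain one of a few leaves chosen in advance.

A \emph{marked derivation} is a derivation in which some leaves of the trunk
are marked. The \emph{load} of a node with judgment
$\Gamma;\Delta\vdash M:\tau$ is $|\Delta|$ plus the number of marked leaves
in its subderivation. A node of load $0$ is \emph{idle}; in particular, all
side premises are idle. The width of a marked derivation is defined as
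before, with the load in place of $|\Delta|$.

Fix $j\geq1$. A node is \emph{capped} if it is idle and its term has order
less than $j$. The \emph{capped weight} $w_j$ is computed from the leaves to
the root in the same way as $w$, except that at every capped node the result
is replaced by its flag. By induction, every node $E$ satisfies
\begin{equation}\label{eq:cap}
w_j(E)\leq w(E)\qquad\text{and}\qquad\flag(w_j(E))=\flag(w(E)).
\end{equation}
This induction does not use side conditions, so we may check them with $w_j$
instead of $w$.

One mark per letter ensures that capping costs at most a logarithm.

\begin{lemma}\label{lem:mark}
In every derivation $D$ one can mark at most $|\Sigma|$ leaves of the trunk
so that $w(D)\leq2^{w_j(D)}$.
\end{lemma}

\begin{proof}
For each $a\in\Sigma$, walk from the root to a leaf, always moving to a main
premise whose weight is largest in coordinate $a$, and mark this leaf. No
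node on the path is idle. We show $w(E)(a)\leq2^{w_j(E)(a)}$ for the nodes
$E$ of the path, starting from the leaf, where $w(E)(a)\leq1$.

Let $E'$ be the premise chosen at $E$, and let $q$ be the number of other
main premises of $E$ whose weight is positive in coordinate $a$.
By~\eqref{eq:cap} their capped weights are positive there too. As $E$ is not
capped, $w_j(E)(a)\geq w_j(E')(a)+q$. Hence
\[
w(E)(a)\leq(q+1)\cdot w(E')(a)\leq2^q\cdot2^{w_j(E')(a)}\leq2^{w_j(E)(a)}.
\qedhere
\]
\end{proof}

The key lemma says that, once the marks are placed, reductions of order $j$
can be undone at no further cost. The reason is that an idle argument of such
a redex is capped already, while its abstraction is never capped.

\begin{lemma}\label{lem:expand}
Suppose that $M\to_\beta M'$ contracts a redex of order $j$, and that $D'$ is
a marked derivation of $\Gamma;\Delta\vdash M':\tau$. Then
$\Gamma;\Delta\vdash M:\tau$ has a marked derivation $D$ with the same number
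of marks as $D'$, with width at most that of $D'$, and with
$w_j(D)=w_j(D')$.
\end{lemma}

\begin{proof}
It is again enough to consider $M=(\lambda x.P)\,Q$ and $M'=P[Q/x]$. In
general we apply this case to every subderivation at the position of the
contractum. All other nodes keep their sorts, loads, and capped weights, and
so their side conditions still hold.

We assume that neither $x$ nor any variable bound in $P$ occurs in $\Gamma$,
in $\Delta$, or freely in $Q$. Call \emph{copies} the subderivations of $D'$
at the positions where $Q$ was substituted for $x$. They are disjoint, and by
(F2) each can be regarded as a derivation with reusable environment $\Gamma$.
Let $E_1,\dots,E_l$ be the copies that are not idle, where $E_i$ derives
$\Gamma;\Delta_i\vdash Q:\sigma_i$. Put
\[
U=[\sigma_1,\dots,\sigma_l],\qquad
R=\{(\sigma,w_j(E))\mid E\text{ is an idle copy deriving the type }\sigma\}.
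\]
Since $Q$ has order less than $j$, idle copies are capped, so the vectors in
$R$ are indeed flags.

By (F1) and (F3), the bindings $\Delta_i$ are passed from $E_i$ to the root.
Each $E_i$ has a mark or a linear binding, and in both cases it lies in the
trunk. It contributes its whole load, which is at least $1$, to every node on
the way to the root. In particular $\Delta=\Delta_0+\Delta_1+\dots+\Delta_l$
for some $\Delta_0$, and $l$ is at most the load of the root of $D'$.

\emph{A derivation for $P$.} We obtain $D_P$ from $D'$ as follows. Replace
each $E_i$ by an unmarked leaf \rl{Lin} for $x:\sigma_i$, and pass this
binding to the root instead of $\Delta_i$. Replace each idle copy $E$, of
type $\sigma$, by an unmarked leaf \rl{Reu} using $x:(\sigma,w_j(E))$. Add
$x:R$ to all reusable environments, and undo the substitution in all terms.
Compare a node of $D_P$ with the node of $D'$ it comes from; their terms have
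the same sort. By induction from the leaves we have two cases.
\begin{itemize}
\item If the node contained no $E_i$, then its load and capped weight are
unchanged, since idle copies were replaced by idle leaves of equal capped
weight. This case covers all side premises, so the side conditions hold in
$D_P$.
\item Otherwise, each $E_i$ that the node contained now contributes exactly
$1$ to its load. The load has not grown, and it is positive both before and
after the change. The node is thus capped in neither derivation, and its
capped weight has dropped by the sum of $w_j(E_i)$ over these $E_i$.
\end{itemize}
So $D_P$ is a marked derivation of
$\Gamma\cup(x:R);\,\Delta_0+(x:U)\vdash P:\tau$, and
\begin{equation}\label{eq:sum}
w_j(D_P)+w_j(E_1)+\dots+w_j(E_l)=w_j(D').
\end{equation}

\emph{A derivation for the redex.} Apply \rl{Abs} to $D_P$, and then \rl{App}
with $E_1,\dots,E_l$ as the remaining main premises. As the side premise for
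$(\sigma,f)\in R$ take one idle copy that gave rise to this pair. It has no
linear bindings and no marks, and its weight is at least $f$
by~\eqref{eq:cap}. We get a derivation $D$ of
$\Gamma;\Delta\vdash(\lambda x.P)\,Q:\tau$ in which each mark of $D'$ occurs
exactly once, in the trunk.

The \rl{Abs} node is not capped, because $\lambda x.P$ has order $j$.
By~\eqref{eq:sum}, the capped weights of the main premises of the root of $D$
therefore add up to $w_j(D')$. The roots of $D$ and $D'$ have the same sort
and load, so if the root of $D$ is capped then $w_j(D')$ is a flag already.
In either case $w_j(D)=w_j(D')$.

Finally, no load in $D$ exceeds the largest load in $D'$. The only new type
is $(U,R)\to\tau$. It is built from types occurring in $D'$, and $|U|=l$ is
at most the load of the root of $D'$. So the width has not grown.
\end{proof}

\begin{corollary}\label{cor:compl}
Let $j\geq0$, let $M$ be a closed term of sort $o$ whose redexes all have
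order at most $j$, and let $t\in\Ll(M)$. Then $\vdash M:\ast$ has a
derivation $D$ of width at most $1+j|\Sigma|$ with $\#t\leq\exp_j(w(D))$.
\end{corollary}

\begin{proof}
We use induction on $j$. For $j=0$ the term is in normal form, and
Lemma~\ref{lem:normal} applies.

Let $j\geq1$. Contract redexes of order $j$ as long as there are any; this
ends in some term $M'$. When contracting $(\lambda x.P)\,Q$ creates a new
redex, the abstraction of that redex is $Q$ or $P[Q/x]$, and both have order
at most $j$. Hence no redex of order greater than $j$ ever appears, and all
redexes of $M'$ have order at most $j-1$. Since $t\in\Ll(M')$, the induction
hypothesis gives a derivation $D'$ of $\vdash M':\ast$ of width at most
$1+(j-1)|\Sigma|$ with $\#t\leq\exp_{j-1}(w(D'))$.

Mark $D'$ by Lemma~\ref{lem:mark}, which raises its width by at most
$|\Sigma|$. Apply Lemma~\ref{lem:expand} backwards along the whole reduction
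from $M$ to $M'$. This gives a marked derivation $D$ of $\vdash M:\ast$ of
width at most $1+j|\Sigma|$ such that
\[
w(D')\leq2^{w_j(D')}=2^{w_j(D)}\leq2^{w(D)}.
\]
Thus $\#t\leq\exp_j(w(D))$. Erasing the marks keeps $w(D)$ and does not raise
the width.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compl}]
By Lemma~\ref{lem:unfold}, $t\in\Ll(\Ainit^{[m]})$ for some $m$. The redexes
of this term have order at most $n$, so Corollary~\ref{cor:compl} gives a
derivation $D$ of $\vdash\Ainit^{[m]}:\ast$ of width at most $k$ with
$\#t\leq\exp_n(w(D))$. By Lemma~\ref{lem:grammar}, $w(D)=\#u$ for some
$u\in\Ll(\Gg)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The order of a scheme plays no role in our typing rules. It determines only
the width $1+n|\Sigma|$ at which they become complete, and the height of the
tower in Lemma~\ref{lem:compl}. We have not tried to recover the optimal
complexity bounds of Parys~\cite{ParysComplexity,ParysJournal}. Our type
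system also differs from that of Barozzini, Parys, and
Wr\'oblewski~\cite{BPW}, so the proof does not settle whether theirs is
complete for unsafe schemes.

\end{document}
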